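# RAC Drawings of Degree-3 Graphs with Four Slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a RAC (right angle crossing) drawing, edges cross only at $90^\circ$. Angelini, Bekos, Katheder, Kaufmann and Pfister gave a linear-time algorithm that turns a 3-edge-colored graph of maximum degree 3 into a straight-line RAC drawing of quadratic area. Their drawings may use unboundedly many slopes, and the angles at the vertices may tend to zero.

We show that both defects can be removed under the same hypothesis, with the same asymptotic time and area. For every fixed $\varepsilon>0$, every connected 3-edge-colorable degree-3 graph has a straight-line RAC drawing on an $O(n)\times O(n)$ grid that uses only four slopes and has all angles at least $45^\circ-\varepsilon$. In the worst case, neither the number four nor the constant $45^\circ$ can be improved, and quadratic area is necessary for the slopes that we use.

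## 1 Introduction

Didimo, Eades and Liotta [6] introduced RAC drawings to make unavoidable crossings easy to read. Since $K_{4,4}$ has no straight-line RAC drawing [7], three is the largest degree bound for which a general positive result is possible. With one bend per edge, every degree-3 graph has a RAC drawing [3]. Straight-line drawings were obtained for Hamiltonian degree-3 graphs by Argyriou et al. [4], and for all 3-edge-colorable ones by Angelini et al. [1], in linear time and quadratic area. A follow-up paper [2] studies drawings in which all crossings are axis-parallel and improves the degree bound for two bends per edge.

Right-angle crossings do not prevent small angles at the vertices. The algorithm of [1] may produce edges of width 1 and height $\Theta(n)$ next to vertical edges. Hence its *total resolution* [5], the smallest angle at a vertex or a crossing, may be $O(1/n)$.

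A separate line of work bounds the number of slopes. Keszegh et al. [8] drew all degree-3 graphs with five slopes, and Mukkamala and Szegedy [12] drew the connected ones with four. Mukkamala and Pálvölgyi [11] showed that the slopes $0,\infty,\pm1$ always suffice. This gives total resolution $45^\circ$, but their drawings are allowed to have $45^\circ$ crossings. It is natural to ask for both guarantees at once.

**Question 1.** Which degree-3 graphs have a straight-line RAC drawing with four slopes, and how much area is needed?

**Our contribution.** We prove that all connected 3-edge-colorable degree-3 graphs have such drawings. The drawings have quadratic area and total resolution arbitrarily close to $45^\circ$, and they can be computed in linear time (Theorem 1). This strengthens the main theorem of [1] and covers, in particular, the bipartite and the Hamiltonian cubic graphs. We are not aware of an earlier constant bound on the number of slopes, or on the total resolution, of straight-line RAC drawings of these graphs. Theorem 6 gives the corresponding lower bounds. For graphs that are not 3-edge-colorable, we obtain the same guarantees only by bending some edges (Corollary 5).

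Our starting point is the layout scheme of [1]. There, two color classes are axis-parallel, each relevant two-colored cycle gets its own strip, and one extreme edge closes the cycle. We add two ingredients. First, the two oblique slopes have different absolute values, which keeps the coordinates linear. Second, we choose the last edge of the drawing so that it can be inserted without a new slope.

## 2 Preliminaries

Graphs are simple. A graph is *degree-3* if its maximum degree is at most 3, and *cubic* if it is 3-regular. In a straight-line drawing, the vertices are distinct points and no edge contains a vertex in its interior. We write $x(z),y(z)$ for the coordinates of a vertex $z$, and $h(e)$ for the height of an edge $e$.

Let $G$ be cubic and properly edge-colored with colors $\mathsf H,\mathsf V,\mathsf D$ (horizontal, vertical, diagonal). The cycles colored $\mathsf H,\mathsf D$ are the *rows*, and those colored $\mathsf V,\mathsf D$ are the *columns*. Every vertex and every $\mathsf D$-edge lies in exactly one row and one column. The $\mathsf D$-edge at a vertex $z$ is denoted by $e_z$.

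An edge is a *chord* if its ends lie on the same cycle of the other two colors. The ends then split this even cycle into two paths whose lengths have the same parity, and we call the chord *even* or *odd* accordingly. Two chords of a cycle *interleave* if their ends alternate along it. These notions do not depend on the names of the colors.

## 3 Four-slope RAC drawings of 3-edge-colorable degree-3 graphs

**Theorem 1.** *Fix a reduced fraction $\alpha=p/q\in(0,1)$ with $q$ odd. Given a connected degree-3 graph $G$ with $n$ vertices and a 3-edge-coloring of $G$, one can compute in $O(n)$ time a straight-line RAC drawing of $G$ on an $O(n)\times O(n)$ grid with at most four slopes. These are $0,\infty,1,-1$ if $G$ is $K_4$ or $K_{3,3}$, and $0,\infty,\alpha,-1$ otherwise.*

The total resolution is at least $\arctan\alpha$, which tends to $45^\circ$ for $\alpha=(q-1)/q$ as $q$ grows. All hidden constants depend only on $\alpha$.

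We draw $K_4$ on the points $(\pm2,0),(0,\pm2)$. Subdividing its two crossing edges at $(1,0)$ and $(0,1)$, and joining the two new vertices, gives $K_{3,3}$. From now on we exclude these two graphs.

We may also assume that $G$ is cubic. Otherwise, take two copies of $G$. For each vertex $z$ and each color missing at $z$, take a properly colored $K_4$, delete an edge of that color, and join its two ends to the two copies of $z$, one each. The result is a connected, properly colored cubic supergraph with $O(n)$ vertices and at least eight.

### Choosing the root

A *root* is a $\mathsf D$-edge $uv$ with ordered ends. Let $R$ be its row and $Z$ its column. We name the other neighbors of $u$ and $v$ so that
$$ua,\ vd\ \text{ have color }\mathsf H,\qquad uc,\ vb\ \text{ have color }\mathsf V .$$
We allow $a=b$ and $c=d$.

**Lemma 2.** *In linear time one can find a 3-edge-coloring of $G$ and a root that satisfy one of the following.*

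- **(A)** *Neither $ua$ nor $vb$ is a chord.*
- **(B)** *The edge $ua$ is not a chord, $vb$ is a chord, and $vd$ is an even chord.*
- **(C)** *The edge $ua$ is an odd chord and $uc$ is a chord. The $\mathsf H$-edge at $c$ is either not a chord, or a chord that does not interleave with $ua$.*
- **(D)** *All edges are chords, and $vd$ is even and does not interleave with $ua$.*
- **(E)** *The cycle $Z$ has no chords and all its vertices lie on $R$. The column of $a$ has a vertex outside the subpath of $R-uv$ from $u$ to $c$.*

*Proof.* Assume that none of (A)–(D) holds, for any root and any naming of the colors.

*Case 1: some edge is not a chord.* Since (A) fails, there is also a chord. By connectivity, some vertex is incident to both a chord and a non-chord. Name the color of this non-chord $\mathsf H$. Call a column *thin* if it has no chords and all its vertices lie on one row.

We claim that if the $\mathsf H$-edge at a vertex $z_0$ is not a chord and another edge $z_0z_1$ is, then the column $z_0,z_1,z_2,\dots$ is thin. Suppose that the $\mathsf H$-edge at $z_{i-1}$ is not a chord and that $z_{i-1}z_i$ is a chord. Exchanging the names $\mathsf V$ and $\mathsf D$ where needed, we see the following.

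- The edge $z_iz_{i+1}$ is a chord, as otherwise (A) holds with $u=z_{i-1}$, $v=z_i$.
- The $\mathsf H$-edge at $z_i$ is not an even chord, as otherwise (B) holds with the same root.
- It is not an odd chord, as otherwise (C) holds with $u=z_i$, $c=z_{i-1}$.

By induction, the column has no chords and each of its own edges is a chord. Each of its $\mathsf V$-edges therefore has both ends in one row, as does each $\mathsf D$-edge. This proves the claim, and shows that a thin column exists.

For a vertex $u$ of a thin column, let $\pi(u)$ be the path along its row that starts with the $\mathsf H$-edge $ua$ and ends at the $\mathsf V$-neighbor $c$ of $u$. Choose $u$ with $\pi(u)$ shortest, and take $e_u$ as the root.

Suppose that all vertices of the column $A$ of $a$ lie on $\pi(u)$. Then the $\mathsf V$-edge at $a$ is a chord, so $A$ is thin by the claim. Let $a'$ be the successor of $a$ on $\pi(u)$, so that $e_a=aa'$. The $\mathsf V$-neighbor of $a'$ lies on $\pi(u)$ and is neither $u$ nor $a$. Hence $\pi(a')$ is a proper subpath of $\pi(u)$, a contradiction. Thus (E) holds.

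*Case 2: all edges are chords.* Then every two-colored cycle is Hamiltonian. Suppose that the $\mathsf H$-edges at two consecutive vertices of the column do not interleave. After suitably naming $\mathsf V$ and $\mathsf D$, we get (C) if one of them is odd, and (D) otherwise. So all such pairs interleave.

Number the vertices modulo $n$ along the column, and let the chord at $i$ end at $i+\ell(i)$, where $2\le\ell(i)\le n-2$. Interleaving means $\ell(i+1)\ge\ell(i)$, so $\ell$ is constant. Since $\ell(i+\ell(i))=n-\ell(i)$, its value is $m=n/2$. As $G$ is neither $K_4$ nor $K_{3,3}$, we have $n\ge8$. The even cycles
$$(0,1,m+1,m)\quad\text{and}\quad(2,\dots,m-1,\ n-1,\dots,m+2)$$
then form a 2-factor. Color them alternately with two colors, and the remaining edges with the third. The new coloring has a non-chord, so it satisfies one of (A)–(C) or falls under Case 1.

Once the vertices are numbered along all two-colored cycles, all tests and the choice of $u$ take linear time in total. ∎

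### Computing the orders

We use two modes. In *standard mode* the oblique slopes are $\alpha$ and $-1$. In *mirrored mode* they are $1$ and $-\alpha$, and the finished drawing is reflected in a vertical line. Mirrored mode is used in case (D), and in case (E) when all vertices of the column of $a$ lie on $R$. Standard mode is used otherwise. In both modes, an edge is *steep* if its slope is $\pm1$ and *flat* if it is $\pm\alpha$.

To *lay out* a row, we delete one of its $\mathsf D$-edges and traverse the remaining path from one end. Its $\mathsf H$-edges are assigned to consecutive horizontal lines, called *levels*, from bottom to top. A column is laid out likewise, with its $\mathsf V$-edges on consecutive vertical lines, called *tracks*, from left to right. Unless the deleted edge is $uv$, it is called the *closing edge* of the row or column. These orders determine the sign of the slope of each $\mathsf D$-edge, and hence whether it must be steep or flat.

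We lay out $R-uv$ starting at $u$, and $Z-uv$ starting at $v$. Every further row goes above the previous ones, and every further column to their right. There are two exceptions.

- In case (B), the edge $e_b$ lies in $R$ and is the leftmost $\mathsf D$-edge of $Z$. We call it the *host edge*, and stack all further rows between its two levels.
- In cases (C) and (D), the *fold edge* is $e_a$ and $e_d$, respectively. It splits $Z-uv$ into a path $P$ containing $v$ and a path $Q$ containing $u$. We lay out $P$ starting at $v$, and then $Q$ starting at $u$. The fold edge thus joins the last track of $P$ to the last track of $Q$.

Let $L$ be the list of the $\mathsf D$-edges of $R-uv$ from bottom to top. In case (B), we instead list those below $e_b$ from bottom to top, followed by those above $e_b$ from top to bottom. A row is *new* if it has not been laid out yet.

Apply Step 3 below to $Y=Z$. Then, while $L$ has an edge whose column has not been laid out, let $f$ be the first such edge, let $Y$ be its column, and perform Steps 1–3.

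1. If $Y$ meets a new row, choose one such row $S$. If $S$ and $Y$ share only one $\mathsf D$-edge, exchange the colors $\mathsf H$ and $\mathsf D$ on $S$, and let $Y$ be the column of $f$ in the resulting coloring.
2. Lay out $Y$ with closing edge $f$, in the direction that makes $f$ flat. If $f=e_a$, start at $a$ instead; this makes a difference only in mirrored mode.
3. Lay out each new row that meets $Y$, and call it a *child* of $Y$. Its closing edge is its leftmost $\mathsf D$-edge in $Y$, and its direction is chosen to make this edge steep. Append its other $\mathsf D$-edges to $L$ from bottom to top.

A new row is disjoint from all rows and columns already laid out, so Step 1 does not affect them. If Step 1 recolors $S$, the resulting column contains all of the old one except the shared edge, whose ends receive two distinct $\mathsf D$-edges of $S$. So after Step 1, $S$ and $Y$ always share at least two $\mathsf D$-edges. As $G$ is connected, every row and column is eventually laid out.

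Call a $\mathsf D$-edge *free* if it is not the root, a closing edge, the host edge or the fold edge.

**Property 1.** *Every column $Y\ne Z$ has a free edge. If $Y$ has a child, this edge can be chosen in a child of $Y$.*

Indeed, if $Y$ has a child, take an edge shared with $S$ other than the closing edge of $S$. Otherwise, take any $\mathsf D$-edge of $Y$ other than $f$. We call the chosen edge the *spare edge* of $Y$.

**Property 2.** *The closing edge of a row lies to the left of all other $\mathsf D$-edges of that row, and the host edge lies to the left of all $\mathsf D$-edges outside $R$. The closing edge of a column lies below all other $\mathsf D$-edges of that column or above all of them. The same holds for the fold edge in $Z-uv$.*

For rows, this follows from Step 3, since a child of $Y$ meets no earlier column and contains neither the closing edge of $Y$ nor the fold edge. The host edge joins the first two tracks. For columns, it follows from the order of $L$. The fold edge is the lowest or the highest $\mathsf D$-edge overall.

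### Computing the vertex coordinates

We prescribe the widths of the free edges and the *gaps*. These are the distances between consecutive rows, between consecutive columns, between $P$ and $Q$, and between the stacked rows and the two levels of the host edge. All other distances follow from the slopes and from these rules.

- The height of the closing edge of a row is the total height of the other $\mathsf D$-edges of the row.
- The width of the closing edge of a column is the total width of the other $\mathsf D$-edges of the column.
- The host edge spans the rows inside it and their gaps. It has height 1 if there are no such rows.
- The fold edge spans $Q$ and the gap before $Q$.

Apart from its own closing edge, a child of $Y$ has as $\mathsf D$-edges only free edges and closing edges of columns later than $Y$. We can therefore evaluate the rules for the columns in reverse order, treating each column right after its children. The lowest level is $y=0$ and the leftmost track is $x=0$.

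Let $\Gamma$ be the resulting drawing of $G-uv$ in cases (A), (B) and (D), and of $G-u$ in cases (C) and (E).

**Lemma 3.** *For all positive gaps and widths of free edges, $\Gamma$ is a straight-line RAC drawing.*

*Proof.* Each level is assigned only the two ends of one $\mathsf H$-edge, and each track only the two ends of one $\mathsf V$-edge. As $G$ is simple, the vertices are distinct points. Moreover, no $\mathsf H$- or $\mathsf V$-edge contains a third vertex. It remains to show that no other edge meets the open bounding box $B$ of a $\mathsf D$-edge $e$.

If a level passes through $B$, then $e$ closes a row or is the host edge. By Property 2, both vertices on that level lie weakly to the right of $B$, so their $\mathsf H$-edge misses $B$.

If a track passes through $B$, then $e$ closes a column or is the fold edge. By Property 2, the two vertices on that track are both weakly above $B$ or both weakly below it. This argument does not cover the track of $u$ under a fold edge. However, $u$ is absent in case (C), and in case (D) both $u$ and $c$ are weakly below $B$.

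Finally, suppose that the open $y$-ranges of two $\mathsf D$-edges intersect. Then either one closes the row of the other, or one is the host edge and the other is outside $R$. By Property 2, their open $x$-ranges are disjoint. ∎

**Lemma 4.** *In linear time, the gaps and widths can be chosen so that all coordinates are $O(n)$ and are multiples of $1/(pq)$.*

*Proof.* Set all gaps to 1 and the widths of all free edges to $q$. While evaluating the rules, we make the width of each column $Y\neq Z$ divisible by $q$. This ensures that all closing edges have integer width and height.

If $Y$ has no child, its width is already divisible by $q$. Otherwise, its spare edge $g$ lies in a child $S$. Increase the width and height of $g$ by $(j,j)$ if $g$ is steep, and by $(jq,jp)$ if it is flat. The closing edge of $S$ is steep and lies in $Y$, so the width of $Y$ grows by $2j$ or $(p+q)j$, respectively. Both $2$ and $p+q$ are coprime to $q$, so some $j\in\{0,\dots,q-1\}$ works. Later columns are unaffected. Only the host or fold edge can now have a non-integer dimension, with denominator $p$ or $q$.

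Let $F\le q^2n$ be the total width of the free edges. Let $X$ be the total width of the closing edges of columns, and let $T$ be the total height, equal to the total width, of the closing edges of rows. Every closing edge of a column that lies outside $R$ is flat. Hence
$$X\le F+T,\qquad T\le F+\alpha X ,$$
which gives $X,T\le 2F/(1-\alpha)=O(n)$. The gaps and the host or fold edge add $O(n)$.

Each row is recolored at most once, and a column inspected in Step 1 is no longer than the column that replaces it. So the orders and the coordinates are computed in linear time. ∎

### Adding the root

To *stretch* a free edge, we enlarge it, keeping its slope, and re-evaluate the rules without changing any other free edge. By Lemma 3, stretching edges and enlarging gaps keep $\Gamma$ a RAC drawing in the quadrant $x,y\ge0$.

Let the integer $N=O(n)$ bound all coordinates from Lemma 4. Put $\Lambda=KN$, where $K$ is a sufficiently large integer depending only on $\alpha$. We write $s\approx t$ if $|s-t|=O(N)$, with a constant independent of $K$.

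**Case (A).** Here $a$ lies to the right of $Z$ and $b$ lies above $R$. Move $u$ down and $v$ to the left until both lie on the line $x+y=-\Lambda$. Enlarge the gap after $Z$ until $ua$ has slope $\alpha$, and the gap above $R$ until $vb$ has slope $\alpha$.

The edges $uc$ and $vd$ are only extended outside the quadrant. The interior of $ua$ lies in $x>x(u),\,y<0$, and that of $vb$ lies in $x<0,\,y>y(v)$. The edge $uv$ has slope $-1$, and all other vertices satisfy $x+y\ge0$. No new crossing arises.

**Case (B).** Since $vd$ is an even chord, the subpath of $Z-uv$ from $v$ to $d$ closes an even cycle with $vd$.[^1] It therefore ends with a $\mathsf V$-edge. So $d$ is the upper left end of $e_d$, and $e_d\ne e_b$. The edge $e_d$ is free and has slope $-1$. Stretch it so that its height grows by $\Lambda$. As it lies in both $R$ and $Z$, no other $\mathsf D$-edge changes size, and $x(d),y(b)\le N$. Move $v$ to
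$$\Big(x(d)-\frac{y(d)-y(b)}{\alpha},\ y(b)\Big).$$
Now $x(v)<0$, the edge $vb$ is horizontal, and $vd$ has slope $\alpha$.

The edge $vd$ meets the line $x=0$ at height $y(d)-\alpha x(d)>y(d)-h(e_d)$. The only other edges that reach above height $y(d)-h(e_d)$ are $e_d$ and the $\mathsf V$-edge at $d$, and they lie in $x\ge x(d)$. So $vd$ is crossing-free.

We have $x(v)+y(v)\approx-\Lambda/\alpha$, which is negative. Move $u$ down until $uv$ has slope $-1$, and enlarge the gap after $Z$ until $ua$ has slope $\alpha$. As in case (A), no new crossing arises.

**Cases (C) and (E).** We first collect three facts.

1. *The vertex $c$ lies on $R$, and $e_d$ lies above the level of $c$. Also, $e_d\ne e_a$.* If $c=d$, then $cv$ is a chord of $Z$. This is impossible in (E), and in (C) it would interleave with $ua$. If $e_d=e_a$, then $R=(u,a,d,v)$, which forces $c=d$.
2. *The vertex $a$ is the lower left end of $e_a$.* In (E), this follows from Step 2, and the column $A$ of $a$ comes directly after $Z$. In (C), the odd chord $ua$ closes an odd cycle with the subpath of $Z-uv$ from $u$ to $a$. This subpath thus ends with $e_a$, so $a$ is the last vertex of $P$.
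3. *The $\mathsf H$-edge at $c$ points to the right.* Its other end lies in a later column or, in (C), possibly on $Q$, whose first track contains $c$.

We will place $u$ on the level of $c$, with $x(u)<0$. By fact 3, $uc$ is horizontal and contains no other vertex. Its level passes through no open bounding box of a $\mathsf D$-edge, so it crosses only vertical edges. The interior of $uv$ lies in $x<0$. The part of $\Gamma$ below height $h(e_a)$ belongs to $e_a$ and to the $\mathsf V$-edge at $a$, and lies in $x\ge x(a)$ by fact 2. It therefore suffices to give $uv$ and $ua$ the right slopes and to ensure that
$$ua\text{ meets the line }x=0\text{ below height }h(e_a).\tag{1}$$
Write $r=y(v)-y(c)>0$.

*Standard mode.* We first increase $h(e_d)$ by $\Lambda$, so that at most one other $\mathsf D$-edge of $R$ gains height, and gains at most $\Lambda$.

If $e_d$ is free, we stretch it. Its width grows by at most $\Lambda/\alpha$. This affects at most the closing edge of its column or the fold edge, which is a flat edge of $R$.

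Otherwise, $e_d$ closes a column $Y$, and we stretch the spare edge $g$ of $Y$. Since $e_d$ is the lowest $\mathsf D$-edge of $Y$ and the highest of $R$, the edge $g$ lies in a row $S\ne R$. The width of $g$ grows by at most $\Lambda/\alpha$, and hence so does the width of the closing edge of $S$. The row $S$ is a child of $Y$ or of an earlier column, and each earlier column is $Z$ or has its closing edge in $R$. So at most one further flat edge of $R$ is affected, as required.

Thus $r$ has grown by at least $\Lambda$ and $y(c)$ by at most $\Lambda$. Since $\alpha<1$ and $K$ is large, we now have $y(c)<r/\alpha$.

Next we enlarge $e_a$. In (C), we enlarge the gap between $P$ and $Q$. In (E), the column $A$ meets a row other than $R$, while $Z$ does not. So $A$ has a child, and we stretch its spare edge, which lies in a child. Both operations increase $h(e_a)$ and $y(c)$ equally and leave $r$ and $x(a)$ unchanged. We stop when
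$$y(c)=r/\alpha+x(a).$$
At that point $h(e_a)$ has grown by more than $x(a)$. Put $u=(-r/\alpha,\,y(c))$. Then $uv$ has slope $\alpha$ and $ua$ has slope $-1$. The latter meets $x=0$ at height $x(a)$, so (1) holds.

*Mirrored mode.* We are in case (E), and all vertices of $A$ lie on $R$. By (E), $A$ has a $\mathsf D$-edge $g$ above the level of $c$. It is free, since $A$ has no child. Stretch $g$ so that its height grows by $\Lambda$. The only other $\mathsf D$-edge that changes size is $e_a$, which is steep. Hence
$$r\approx\Lambda,\qquad y(c)\approx h(e_a)\ge\Lambda,\qquad x(a)\le N,$$
and so $y(c)>\alpha(x(a)+r)$. Enlarge the gap between $Z$ and $A$ until equality holds, and put $u=(-r,y(c))$. Then $uv$ has slope $1$ and $ua$ has slope $-\alpha$. The latter meets $x=0$ at height $y(c)-\alpha r<h(e_a)$, so (1) holds.

**Case (D).** The mode is mirrored, and $R$ and $Z$ are the only row and column. As in (B), the even chord $vd$ makes $d$ the last vertex of $P$. So the fold edge $e_d$ has slope $-\alpha$. Since $ua$ and $vd$ do not interleave, $a$ lies on $Q$. Also, $e_a\ne e_d$, as otherwise $n=4$. Thus $e_a$ is a free edge of $Q$.

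Stretch $e_a$ so that its height grows by $\Lambda$. Its width grows by some $w\in\{\Lambda,\Lambda/\alpha\}$. If the gap between $P$ and $Q$ is $\gamma$, then
$$x(d)\le N,\quad x(u)\approx\gamma,\quad y(b)\approx\Lambda,\quad y(d)-y(b)\approx h(e_d)\approx\alpha(\gamma+w).$$
Move $v$ to $\big(x(d)-y(d)+y(b),\ y(b)\big)$. Then $vb$ is horizontal and $vd$ has slope $1$. As $h(e_d)>x(d)$, we have $x(v)<0$, and $vd$ is crossing-free as in (B).

The edge $uv$ has slope $-\alpha$ exactly if $y(b)=\alpha\,(x(u)-x(v))$. This linear equation has the solution
$$\gamma\approx\frac{\Lambda/\alpha-\alpha w}{1+\alpha}.$$
Since $0\le\alpha w\le\Lambda$, for large $K$ we get $\gamma>0$ and $\alpha x(u)<\Lambda\le h(e_a)$. So the part of $uv$ in the quadrant lies below height $h(e_a)$, and it lies to the left of $u$. The only other edges in the quadrant below that height are $ua$, $e_a$ and the $\mathsf V$-edges at $u$ and $a$. These lie in $x\ge x(u)$, so $uv$ is crossing-free.

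**Running time and area.** In each case, we enlarge a bounded number of gaps and $\mathsf D$-edges and reposition at most two vertices. The amounts are $O(n)$. They are obtained from $\Lambda$ and the coordinates of Lemma 4 by a bounded number of additions and multiplications by rationals that depend only on $\alpha$. Scaling by a constant therefore puts all vertices on an $O(n)\times O(n)$ grid. Together with Lemmas 2 and 4, the total time is linear. This proves Theorem 1. ∎

The theorem also strengthens the result of [1] on graphs of given oddness. The *oddness* of a bridgeless cubic graph is the least number of odd cycles in a 2-factor.

**Corollary 5.** *Let $G$ be a connected degree-3 graph with a 4-edge-coloring in which one color has $k$ edges. Then $G$ has a RAC drawing with the slopes and area of Theorem 1 in which at most $k$ edges have one bend and all others are straight. This applies to connected bridgeless cubic graphs of oddness $k$.*

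*Proof.* Each end of an edge of the fourth color misses one of the other three colors. If both ends miss a common color, recolor the edge. Otherwise, subdivide it and give each half a color missing at its end. Now apply Theorem 1. For the last statement, use the fourth color on one edge of each odd cycle of an optimal 2-factor. ∎

## 4 Lower bounds

**Theorem 6.**

1. *Neither $K_4$ nor $K_{3,3}$ has a straight-line RAC drawing with three slopes.*
2. *Every straight-line drawing of $K_4$ has an angle of at most $45^\circ$ at a vertex.*
3. *For fixed $\alpha=p/q$, there are arbitrarily large 3-edge-colorable cubic graphs whose straight-line RAC grid drawings with slopes $0,\infty,\alpha,-1$ all have area $\Omega(n^2)$.*

*Proof.* (1) Apply an affine map after which the three directions are $60^\circ$ apart. The three edges at a corner of the convex hull span $120^\circ$, so the hull has at least six corners. This excludes $K_4$. For $K_{3,3}$, all six hull angles equal $120^\circ$, so the sides of the hull are edges. The other three edges are the long diagonals, which cross pairwise. They cannot be pairwise perpendicular in the original drawing.

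(2) If the vertices are in convex position, the edges divide the hull angles into eight angles of total size $360^\circ$. Otherwise, they divide them into six angles of total size $180^\circ$.

(3) There are arbitrarily large bipartite cubic Ramanujan graphs [10]. They are 3-edge-colorable and have bisection width $\Omega(n)$. A bounded-degree graph with bisection width $\beta$ satisfies $\operatorname{cr}(G)+n=\Omega(\beta^2)$ [9], so every drawing of these graphs has $\Omega(n^2)$ crossings. In a RAC drawing, only two edges pass through a crossing point. With the given slopes, the coordinates of such a point are multiples of $1/(pq(p+q))$. The bounding box therefore has area $\Omega(n^2)$. ∎

## 5 Conclusions and Open Problems

For connected 3-edge-colorable degree-3 graphs, right-angle crossings can be combined with four slopes, nearly optimal total resolution and quadratic area. Our proof leaves the following questions open.

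- Do all connected degree-3 graphs have straight-line RAC drawings with four slopes? This would remove the bends from Corollary 5.
- Can total resolution exactly $45^\circ$ be reached? We use $\alpha<1$ both in Lemma 4 and when adding the root in cases (C)–(E).
- The first two bounds of Theorem 6 come from small graphs. Do they persist for arbitrarily large connected 3-edge-colorable graphs?

[^1]: In the definition of even and odd chords in Section 2, the length of a path is counted in vertices. Thus an even chord forms two even cycles with the two paths, and an odd chord forms two odd cycles.
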